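\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs,geometry,hyperref}

\numberwithin{equation}{section}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{recollection}[equation]{Recollection}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\V}{\mathbb{V}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\UU}{\mathscr{U}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\fR}{\mathfrak{R}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fI}{\mathfrak{I}}
\newcommand{\fN}{\mathfrak{N}}
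\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\hg}{\hat{\mathfrak{g}}}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\aststitle}[1]{\begin{center}$\ast\ast\ast$ #1 $\ast\ast\ast$\end{center}}

\begin{document}

\title{Admissible levels, nilpotent Lie algebras, and strong identities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The strong identity condition (SIC) is the property of a vertex operator algebra that allows nodes to be smoothed in the algebraic theory of conformal blocks. We classify the vertex operator algebras generated in weight one that satisfy it. They are the tensor products of simple affine algebras at admissible levels with the current algebra of a nilpotent metric Lie algebra. In particular, smoothing singles out the admissible levels of Kac and Wakimoto.

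We also show that the nilpotent current algebras are the only finitely and freely generated vertex operator algebras satisfying SIC. They give uncountably many new examples. As applications, we decide SIC for universal $W$-algebras, for conformal subalgebras of Heisenberg algebras, and for parafermion algebras.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

A vertex operator algebra (VOA) and a collection of its modules determine a sheaf of coinvariants on the moduli space of stable pointed curves. To compare the fiber at a nodal curve with the nearby fibers, one has to \emph{smooth} the node. Damiolini, Gibney and Krashen proved that their algebraic smoothing works exactly when the mode transition algebra has strong identity elements \cite[Theorem 5.0.3]{DGK25}. Gao and Liu \cite{GL26} translated this \emph{strong identity condition} (\textbf{SIC}) into statements about projectivity and about induction from the Zhu algebra. These criteria explain what SIC means. They leave open the question that fixes the range of the theory: \emph{which VOAs satisfy it?}

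\subsection*{Results and applications}
We answer this question for two basic classes: the VOAs generated in weight one, and the freely generated ones. We do not obtain a classification of all VOAs satisfying SIC; see Section~\ref{sec:persp}.

A \emph{metric} Lie algebra is a finite-dimensional Lie algebra $\n$ with a nondegenerate invariant symmetric form $\kappa$. We write $V^{\kappa}(\n)$ for its universal affine vertex algebra, or \emph{current algebra}. All VOAs are of CFT type.

\begin{mainthm}\label{thm:A}
Let $\V$ be a VOA generated by $\V_1$. Then $\V$ satisfies SIC if and only if there is an isomorphism of graded vertex algebras
\[
\V\cong L_{k_1}(\g_1)\otimes\cdots\otimes L_{k_r}(\g_r)\otimes V^{\kappa}(\n),
\]
where $r\ge0$, each $\g_i$ is simple, each $k_i$ is an admissible level, and $(\n,\kappa)$ is a nilpotent metric Lie algebra, possibly zero.
\end{mainthm}

The Lie algebra $\V_1$ is not assumed to be reductive. That the admissible factors satisfy SIC is a theorem of Alekseev and Liu \cite{AL26}. What we add is that the nilpotent factors satisfy it, and that the list is complete.

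\aststitle{Smoothing detects admissibility}

Admissible levels were introduced through the modular invariance of characters \cite{KW88}. The main case of Theorem~\ref{thm:A} recovers them from the geometry of nodal curves.

\begin{mainthm}\label{thm:B}
For a simple Lie algebra $\g$ and a complex number $k\ne-h^\vee$, the following are equivalent:
\begin{enumerate}
\item $k$ is admissible;
\item $L_k(\g)$ satisfies SIC;
\item $L_k(\g)$ satisfies smoothing in the sense of \cite[Definition 5.0.2]{DGK25};
\item no highest weight $L_k(\g)$-module has a singular vector of positive degree.
\end{enumerate}
\end{mainthm}

The proof needs neither generators of the maximal ideal of $V^k(\g)$ nor a classification of $L_k(\g)$-modules.

\aststitle{Freely generated algebras}

\begin{mainthm}\label{thm:C}
For a VOA $\V$ freely generated by finitely many homogeneous vectors, the following are equivalent:
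\begin{enumerate}
\item $\V$ satisfies SIC;
\item $\V$ has a strong identity of degree one;
\item $\V\cong V^\kappa(\n)$ for a nilpotent metric Lie algebra $(\n,\kappa)$.
\end{enumerate}
\end{mainthm}

Thus the Heisenberg algebras are the abelian members of a much larger family of examples. Already in central charge $18$, this family contains uncountably many non-isomorphic VOAs (Example~\ref{eg:moduli}).

\aststitle{Orbifolds and cosets}

\begin{mainthm}\label{thm:D}
\leavevmode
\begin{enumerate}
\item Let $\V\subset\widetilde\V$ be VOAs with the same conformal vector, and suppose that $\V$ satisfies SIC. Then every $x\in\widetilde\V_1$ with $x_{(0)}\V=0$ belongs to $\V$.
\item Let $\g$ be simple and $k\ne0,-h^\vee$. The parafermion algebra $K(\g,k)\subset L_k(\g)$ satisfies SIC if and only if $k$ is a positive integer.
\end{enumerate}
\end{mainthm}

\subsection*{History}
Two lines of earlier work enter this paper.

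\aststitle{Examples and counterexamples}

Rational VOAs and Heisenberg algebras satisfy SIC, while universal Virasoro algebras and triplet algebras do not \cite{DGK25,DGK24}. Cai \cite{Cai26} showed that $V^k(\mathfrak{sl}_2)$ fails it at non-critical levels. Gao and Liu \cite{GL26} proved its failure for the orbifold $M(1)^+$, and for $V^k(\g)$ when $k\in\Z_{>0}$ or $k+h^\vee\notin\Q_{\ge0}$. They conjectured that it also fails for $L_k(\g)$ at non-integral admissible levels. Alekseev and Liu \cite{AL26} proved the opposite, building on Arakawa's work \cite{Ara16}. These results do not cover the proper quotients $L_k(\g)$ at non-admissible levels, nor non-reductive Lie algebras.

\aststitle{Sources of the methods}

Simple VOAs generated in weight one were studied by Lian \cite{Lia94}. For the Sugawara construction over a general metric Lie algebra, see that paper and \cite{FS94}. The singular vector in Proposition~\ref{prop:nonnilp} extends the one used in \cite{GL26} for simple Lie algebras.

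Complex powers of Chevalley generators go back to Malikov, Feigin and Fuks \cite{MFF86}. We use them in the form of Mathieu's twisted localization \cite{Mat00}. That non-integral reflections preserve the set of highest weights of $L_k(\g)$ is already used in \cite{Ara16}; we apply them to a module together with a singular vector. Theorem~\ref{thm:D}(i) uses a first-order version of Li's $\Delta$-operator \cite{Li97}.

\subsection*{Outline of the paper}
Part~\ref{part1} gives one way to construct strong identities and one way to rule them out. Part~\ref{part2} treats current algebras and proves Theorem~\ref{thm:C}. Part~\ref{part3} treats non-admissible levels and proves Theorems~\ref{thm:A} and~\ref{thm:B}. Part~\ref{part4} proves Theorem~\ref{thm:D} and discusses what remains open.

\part{Basic notions}\label{part1}

\section*{Conventions}
We work over $\C$, and $\N=\Z_{\ge0}$. Vertex algebras are $\N$-graded, with finite-dimensional weight spaces and $\V_0=\C\vac$. The notions below depend on the grading but not on a conformal vector. A \emph{graded module} is an admissible module $M=\bigoplus_{n\ge0}M_n$. For homogeneous $a\in\V$, the mode $J_n(a)=a_{(n+\operatorname{wt}a-1)}$ has degree $-n$.

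Let $\UU=\bigoplus_n\UU_n$ be the enveloping algebra of $\V$. Let $\fL$ be its quotient by the closure of $\UU\UU_{<0}$, and $\fR$ its quotient by the closure of $\UU_{>0}\UU$. Then $\A=\fL_0=\fR_0$ is the Zhu algebra, $\fL$ is a $(\UU|\A)$-bimodule, and $\fR$ is an $(\A|\UU)$-bimodule. Multiplication induces pairings $\star\colon\fR_{-n}\times\fL_n\to\A$. The $n$-th mode transition algebra is $\fA_n=\fL_n\otimes_\A\fR_{-n}$, with product
\[
(x\otimes y)\star(x'\otimes y')=x(y\star x')\otimes y'.
\]
See \cite{DGK25,GL26} for these constructions.

\section{Strong identities and obstructions}

\begin{definition}
An element $\sum_ix_i\otimes y_i\in\fA_n$ is a \textbf{strong identity of degree $n$} if
\begin{equation}\label{eq:SI}
\sum_ix_i(y_i\star x)=x\quad\text{and}\quad\sum_i(y\star x_i)y_i=y
\qquad(x\in\fL_n,\ y\in\fR_{-n}).
\end{equation}
We say that $\V$ satisfies \textbf{SIC} if it has a strong identity of every degree $n\in\N$.
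\end{definition}

We write $\UU_n\UU_{-n}$ for the span of the products $\alpha\beta$ with $\alpha\in\UU_n$ and $\beta\in\UU_{-n}$.

\begin{lemma}\label{lem:criterion}
A strong identity of degree $n$ exists if and only if there are $e,e'\in\UU_n\UU_{-n}$ with $ex=x$ for all $x\in\fL_n$ and $ye'=y$ for all $y\in\fR_{-n}$.
\end{lemma}
\begin{proof}
Let $\alpha_i\in\UU_n$ and $\beta_i\in\UU_{-n}$ represent $x_i$ and $y_i$. The two sums in \eqref{eq:SI} are the left and right actions of $\sum_i\alpha_i\beta_i$. This proves one direction. Conversely, $e$ and $e'$ give elements $\fI$ and $\fI'$ of $\fA_n$ satisfying the first and the second identity, respectively. Then $\fI=\fI\star\fI'=\fI'$.
\end{proof}

\begin{definition}
An \textbf{obstruction of degree $n\ge1$} is a pair $N\subset M$ of graded modules such that $M$ is generated by $M_0$, $N_0=0$, and $N_n\ne0$.
\end{definition}

\begin{lemma}\label{lem:obstruction}
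If $\V$ has a strong identity of degree $n\ge1$, then it has no obstruction of degree $n$, and $\fL_n\otimes_\A\V_0\cong\V_n$. If $\V$ satisfies SIC, then it has no nonzero proper graded ideal.
\end{lemma}
\begin{proof}
If $M$ is generated by $M_0$, it is a quotient of $\fL\otimes_\A M_0$. Hence the element $e$ of Lemma~\ref{lem:criterion} is the identity on $M_n$. It kills $N_n$, because $\UU_{-n}N_n\subset N_0=0$. Thus $N_n=0$. For the remaining claims, apply this to the kernel of the surjection $\fL\otimes_\A\V_0\to\V$ and to a proper graded ideal of $\V$.
\end{proof}

The second part of the next lemma is a form of the tensor product formula of \cite{GL26}.

\begin{lemma}\label{lem:tensor}
Let $\V=\V^{\mathrm I}\otimes\V^{\mathrm{II}}$.
\begin{enumerate}
\item If $\V^{\mathrm I}$ has an obstruction, then so does $\V$.
\item If both factors satisfy SIC, then so does $\V$.
\end{enumerate}
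\end{lemma}
\begin{proof}
For (i), tensor $N\subset M$ with $\V^{\mathrm{II}}$.

For (ii), the space $\fL_n(\V)$ is spanned by the classes of the products $u^{\mathrm I}u^{\mathrm{II}}$, where $u^{\mathrm I}\in\UU_a(\V^{\mathrm I})$, $u^{\mathrm{II}}\in\UU_{n-a}(\V^{\mathrm{II}})$ and $0\le a\le n$. Let $e_b^{\mathrm I}$ and $e_b^{\mathrm{II}}$ be given by Lemma~\ref{lem:criterion} in degree $b$. The operator $e_b^{\mathrm I}e_{n-b}^{\mathrm{II}}$ fixes the class of $u^{\mathrm I}u^{\mathrm{II}}$ if $b=a$. Otherwise it kills that class, since $b>a$ or $n-b>n-a$. So $\sum_be_b^{\mathrm I}e_{n-b}^{\mathrm{II}}$ is the identity on $\fL_n(\V)$. The same argument applies to $\fR_{-n}(\V)$.
\end{proof}

\part{Current algebras and freely generated algebras}\label{part2}

\section{Current algebras of metric Lie algebras}\label{sec:current}

Let $\g$ be a finite-dimensional Lie algebra with an invariant symmetric form $\kappa$. Modules over $V^\kappa(\g)$ are the smooth representations of the relations
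\[
[x(m),y(n)]=[x,y](m+n)+m\,\delta_{m+n,0}\,\kappa(x,y).
\]
Let $\hg_{>0}$ and $\hg_{<0}$ be spanned by the $x(m)$ with $m>0$ and $m<0$. Then $\A=U(\g)$ and $\fL=U(\hg_{<0})\otimes U(\g)$ \cite{FZ92}. Suppose that a graded module is generated in degree zero. By the PBW theorem, any nonzero vector of degree $n\ge1$ killed by $\hg_{>0}$ generates an obstruction of degree $n$.

\begin{recollection}[Sugawara construction; see \cite{Lia94,FS94}]
Let $\kappa_0$ be the Killing form, and suppose that $\kappa'=\kappa+\frac12\kappa_0$ is nondegenerate. Choose bases $(x_i)$ and $(x^i)$ dual for $\kappa'$, and put
\[
C=\sum_ix^i(0)x_i(0),\qquad P=\sum_{m>0}\sum_ix^i(-m)x_i(m).
\]
The element $C$ is central in $U(\g)$. The vector $s=\frac12\sum_ix^i(-1)x_i(-1)\vac$ satisfies $y(m)s=\delta_{m,1}y$ for $y\in\g$ and $m\ge0$. Its degree-zero mode is $\frac12C+P$, so
\begin{equation}\label{eq:sugawara}
[\tfrac12C+P,\ y(m)]=-m\,y(m).
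\end{equation}
In particular, $\frac12C+P$ is the weight operator on $V^\kappa(\g)$.
\end{recollection}

\subsection{Nilpotent Lie algebras}

\begin{proposition}\label{prop:nilp}
If $(\n,\kappa)$ is a nilpotent metric Lie algebra, then $V^\kappa(\n)$ satisfies SIC.
\end{proposition}
\begin{proof}
Here $\kappa_0=0$, so \eqref{eq:sugawara} applies. The operator $\frac12C+P$ acts on $\fL_0=U(\n)$ by the central element $\frac12C$. Therefore
\[
Px=nx-\tfrac12(Cx-xC)\qquad(x\in\fL_n).
\]
Write $\fL_n=F\otimes U(\n)$, where $F$ is the degree-$n$ part of $U(\hat\n_{<0})$. By Engel's theorem, the finite-dimensional $\n$-module $F$ has a filtration with trivial one-dimensional quotients. Hence the $U(\n)$-bimodule $\fL_n$ has a finite filtration with quotients $U(\n)$, and $x\mapsto Cx-xC$ vanishes on each of them. Thus $P-n$ is nilpotent on $\fL_n$.

For $n\ge1$, choose a polynomial $g_n$ with $Pg_n(P)=1$ on $\fL_n$. Put $e_0=1$ and
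\[
e_n=\sum_{m=1}^n\sum_ix^i(-m)\,e_{n-m}\,x_i(m)\,g_n(P)\ \in\ \UU_n\UU_{-n}.
\]
By induction, $e_{n-m}$ is the identity on $\fL_{n-m}$. So $e_n$ acts on $\fL_n$ as $Pg_n(P)=1$.

For $y\in\fR_{-n}$ we have $yP=ny+\frac12(Cy-yC)$. The same argument, with all products reversed, gives an element of $\UU_n\UU_{-n}$ that fixes $\fR_{-n}$. Now apply Lemma~\ref{lem:criterion}.
\end{proof}

\begin{example}\label{eg:moduli}
Let $W$ be a vector space and $\gamma\in\Lambda^3W^*$ a form with zero kernel. Give $\n=W\oplus W^*$ the duality form $\kappa$, let $W^*$ be central, and set $[u,v]=\gamma(u,v,\cdot)$ for $u,v\in W$. This is a nilpotent metric Lie algebra with center $W^*$. The graded vertex algebra $V^\kappa(\n)$ determines the form $\kappa([\cdot,\cdot],\cdot)$ on $\n/W^*$, hence the $\mathrm{GL}(W)$-orbit of $\gamma$. If $\dim W=9$, there are uncountably many such orbits, since $\binom93>9^2$. The resulting VOAs have central charge $18$ and satisfy SIC.
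\end{example}

\subsection{Non-nilpotent Lie algebras}

\begin{proposition}\label{prop:nonnilp}
If a metric Lie algebra $(\g,\kappa)$ is not nilpotent, then $V^\kappa(\g)$ has an obstruction of degree one.
\end{proposition}
\begin{proof}
Let $\h$ be a Cartan subalgebra, and let $\g=\bigoplus_\alpha\g_\alpha$ be the decomposition into generalized weight spaces, with $\g_0=\h\ne\g$. The form $\kappa$ pairs $\g_\alpha$ perfectly with $\g_{-\alpha}$ and trivially with all other weight spaces. Choose a total order on the group generated by the weights, compatible with addition. Let $\theta>0$ be the largest weight; then $-\theta$ is the smallest.

By Lie's theorem, $\g_\theta$ contains a common eigenvector $e\ne0$ of $\h$. Define $t\in\h$ by $\kappa(t,h)=\theta(h)$ for $h\in\h$. Then $t\ne0$, and $t$ is central in $\h$ because $\theta$ vanishes on $[\h,\h]$. For $y\in\g_{-\theta}$ and $h\in\h$, invariance gives $\kappa(h,[e,y])=\theta(h)\kappa(e,y)$. Thus
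\begin{equation}\label{eq:et}
[e,y]=\kappa(e,y)\,t\qquad(y\in\g_{-\theta}).
\end{equation}

Let $\bigoplus_{\alpha>0}\g_\alpha$ act by zero on the nonzero $\h$-module $U(\h)/(t-1)$, and induce to a $\g$-module $S$. Let $v\in S$ be the class of $1$. In $\fL\otimes_\A S$, the vector $e(-1)v$ is nonzero, and
\[
y(1)e(-1)v=[y,e]v+\kappa(y,e)v.
\]
For $y\in\g_{-\theta}$ this vanishes by \eqref{eq:et}. For $y\in\g_\alpha$ with $\alpha>-\theta$, both terms vanish. The modes $y(m)$ with $m\ge2$ kill $e(-1)v$ for reasons of degree. So $e(-1)v$ is killed by $\hg_{>0}$.
\end{proof}

\subsection{Lie algebras without simple ideals}
Proposition~\ref{prop:nonnilp} concerns the universal algebra. The next statement allows us to apply it to simple quotients; compare \cite{Lia94}.

\begin{proposition}\label{prop:simple}
If a metric Lie algebra $(\g,\kappa)$ has no simple ideal, then $V^\kappa(\g)$ has no nonzero proper graded ideal.
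\end{proposition}
\begin{proof}
Let $\fN$ be the largest nilpotent ideal of $\g$. We first show that $\fN^\perp\subset\fN$. The ideal $\mathfrak c=\fN^\perp$ commutes with $\fN$. Its radical $\mathfrak r$ is a solvable ideal of $\g$, so $[\g,\mathfrak r]\subset\fN$. It follows that $[\mathfrak r,[\mathfrak r,\mathfrak r]]=0$. Hence $\mathfrak r\subset\fN$, and $\mathfrak r$ is central in $\mathfrak c$. Thus $\mathfrak c$ is reductive. The simple factors of $[\mathfrak c,\mathfrak c]$ would be ideals of $\g$, so $\mathfrak c=\mathfrak r\subset\fN$.

Since $\kappa_0(\fN,\g)=0$, the forms $\kappa$ and $\kappa'$ agree on $\fN\times\g$. A vector in the kernel of $\kappa'$ therefore lies in $\fN^\perp\subset\fN$, and then in the kernel of $\kappa$. So $\kappa'$ is nondegenerate.

Choose the basis $(x_i)$ to extend a basis of $\fN$. If $x_i\notin\fN$, then $x^i\in\fN^\perp\subset\fN$. So every term of $C$ has a factor in $\fN$. The ideal $\fN$ acts on $V^\kappa(\g)_d$ by nilpotent operators, hence kills all its composition factors as a $\g$-module. Therefore $C$ is nilpotent on $V^\kappa(\g)_d$.

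A nonzero vector $v$ of lowest weight $d>0$ in a proper graded ideal would satisfy $Pv=0$. Then $Cv=2dv$, a contradiction.
\end{proof}

\section{Freely generated vertex operator algebras}

Recall that homogeneous vectors $a^1,\dots,a^r$ \emph{freely generate} $\V$ if the ordered monomials in the modes $a^i_{(-n)}$, $n\ge1$, applied to $\vac$, form a basis of $\V$.

\begin{recollection}[PBW theorem for $\UU$; {\cite[\S3]{Ara07}}]\label{rec:PBW}
In this situation, $\fL$ has a basis consisting of the monomials
\[
J_{n_1}(a^{i_1})\cdots J_{n_s}(a^{i_s}),\qquad n_1\le\dots\le n_s\le0,
\]
with $i_j\le i_{j+1}$ whenever $n_j=n_{j+1}$.
\end{recollection}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
The implication (i)$\Rightarrow$(ii) is trivial, and (iii)$\Rightarrow$(i) is Proposition~\ref{prop:nilp}.

Assume (ii). By Recollection~\ref{rec:PBW}, $\fL_1$ is a free right $\A$-module with basis $J_{-1}(a^1),\dots,J_{-1}(a^r)$. Lemma~\ref{lem:obstruction} gives $r=\dim\V_1$. But $\dim\V_1$ is the number of generators of weight one, so all generators have weight one. Hence $\V=V^\kappa(\g)$, where $\g=\V_1$, $[x,y]=x_{(0)}y$ and $\kappa(x,y)\vac=x_{(1)}y$.

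A nonzero vector in the kernel of $\kappa$ is killed by $\hg_{>0}$, and would give an obstruction of degree one. So $\kappa$ is nondegenerate, and $\g$ is nilpotent by Proposition~\ref{prop:nonnilp}.
\end{proof}

\begin{corollary}
Let $\g$ be simple and $k\ne-h^\vee$. For every nilpotent $f\in\g$ with an even good grading, including $f=0$, the universal $W$-algebra $\mathcal W^k(\g,f)$ fails SIC in degree one.
\end{corollary}
\begin{proof}
This algebra is freely generated \cite{KW04}. If $f\ne0$, it has a generator of weight two. If $f=0$, its weight-one Lie algebra is $\g$.
\end{proof}

\part{Simple affine vertex algebras}\label{part3}

In the next two sections, $\g$ is simple, $k\in\C$, and $L_k=L_k(\g)=V^k(\g)/I$, where $I$ is the maximal proper graded ideal. Let $h$, $h^\vee$ and $r^\vee$ be the Coxeter, dual Coxeter and lacing numbers of $\g$. Let $\theta$ and $\theta_s$ be the highest root and the highest short root, with $(\theta|\theta)=2$.

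If $k$ is rational, we write $k+h^\vee=p/q$ with $p\in\Z$, $q\ge1$ and $\gcd(p,q)=1$. We put
\[
(h_*,\vartheta,\beta_0)=
\begin{cases}
(h^\vee,\ \theta,\ -\theta+q\delta)&\text{if }\gcd(q,r^\vee)=1,\\
(h,\ \theta_s,\ -\theta_s+\frac q{r^\vee}\delta)&\text{otherwise.}
\end{cases}
\]
The level $k$ is \emph{admissible} exactly when it is rational and $p\ge h_*$ \cite{KW08}.

\section{Localization and links}\label{sec:links}

Let $\hg$ be the affine Kac--Moody algebra of $\g$, with simple roots $\alpha_0,\dots,\alpha_l$ and Chevalley generators $e_i,f_i$. Its Weyl group $\widehat W$ acts on weights by $w\cdot\lambda=w(\lambda+\rho)-\rho$. A \emph{singular vector} is a nonzero weight vector killed by all the $e_i$. An \emph{$L_k$-module} is a smooth $\hg$-module of level $k$ killed by all modes of all vectors in $I$. Subquotients of $L_k$-modules are $L_k$-modules.

\begin{definition}
Let $\mathcal P$ be the set of weights $\lambda$ such that the simple highest weight module $L(\lambda)$ is an $L_k$-module. A pair $(\lambda,\mu)$ of distinct weights is a \textbf{link} if some highest weight $L_k$-module of highest weight $\lambda$ has a singular vector of weight $\mu$. The \textbf{degree} of the link is the coefficient of $\alpha_0$ in $\lambda-\mu$.
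\end{definition}

A highest weight module is graded by the coefficient of $\alpha_0$, and is generated in degree zero. So a link of positive degree gives an obstruction for $L_k$.

\subsection{Twisted localization}
Fix a node $i$, and write $e=e_i$ and $f=f_i$. The powers of $f$ form an Ore set in $U=U(\hg)$. For $y\in\C$, the finite sums
\[
\Theta_y(u)=\sum_{j\ge0}\binom yjf^{-j}(-\ad f)^j(u)
\]
define an automorphism of the localization $U_f$, equal to $u\mapsto f^{-y}uf^y$ when $y\in\Z$ \cite{Mat00}. For a $U$-module $M$, let $f^yM_f$ be the twist of $M_f=U_f\otimes_UM$ by $\Theta_y$. Its elements are written $f^ym$, so that $u\cdot f^ym=f^y\Theta_y(u)m$. We identify $f^y(fm)$ with $f^{y+1}m$. If $m$ has weight $\mu$ and $em=0$, then $f^ym$ has weight $\mu-y\alpha_i$, and
\begin{equation}\label{eq:ef}
e\cdot f^ym=y\bigl(\pair{\mu+\rho}{\alpha_i^\vee}-y\bigr)f^{y-1}m.
\end{equation}
The generators $e_j$ with $j\ne i$ commute with $f^y$.

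\begin{lemma}\label{lem:loc}
If $M$ is an $L_k$-module, then so is $f^yM_f$. Moreover, for $m\in M$ and $a\in V^k(\g)$, we have $a_{(n)}f^ym=f^ym'(y)$ for a polynomial function $m'\colon\C\to M_f$.
\end{lemma}
\begin{proof}
Let $x\in\g$ and let $n'$ be large. Then $(\ad f)^jx(n')$ vanishes for $j>3$, and lies in $\g\otimes t^{n'-3}\C[t]$ otherwise. So there is an $N$ such that $\g\otimes t^N\C[t]$ kills $f^ym$ for all $y$ at once. In particular, the modules $f^yM_f$ are smooth.

On vectors killed by $\g\otimes t^N\C[t]$, the mode $a_{(n)}$ acts through a fixed element $u\in U$. Thus $m'(y)=\Theta_y(u)m$, which is polynomial in $y$. If $a\in I$, this polynomial vanishes for $y\in\N$, since then $f^ym$ lies in the image of $M$. Hence it vanishes identically.
\end{proof}

\begin{lemma}\label{lem:reflect}
Let $\lambda\in\mathcal P$ and $y=\pair{\lambda+\rho}{\alpha_i^\vee}$.
\begin{enumerate}
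\item If $y\in\Z_{<0}$, then $(s_i\cdot\lambda,\lambda)$ is a link.
\item If $y\notin\Z$, then $s_i\cdot\lambda\in\mathcal P$. If moreover $(\lambda,\mu)$ is a link, then so is $(s_i\cdot\lambda,s_i\cdot\mu)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $M$ be a highest weight $L_k$-module generated by a singular vector $v$ of weight $\lambda$. In both cases no power of $f$ kills $v$. By \eqref{eq:ef}, the vector $v'=f^yv$ is singular of weight $s_i\cdot\lambda$. It generates a highest weight $L_k$-module $M'\subset f^yM_f$. In case (i), $M'$ contains $f^{-y}v'=v$, as required.

In case (ii), it remains to treat a singular vector $u\in M$ of weight $\mu$. The number $y'=\pair{\mu+\rho}{\alpha_i^\vee}$ lies in $y+\Z$. So $u'=f^{y'}u$ is a singular vector of $f^yM_f$, of weight $s_i\cdot\mu$. Since $v'$ generates $f^yM_f$ over $U_f$, we have $f^Nu'\in M'$ for some $N$. Since $y'\notin\Z$, the vector $e^Nf^Nu'$ is a nonzero multiple of $u'$. Hence $u'\in M'$.
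\end{proof}

\subsection{Walls of the integral chamber}
Let $k$ be rational. Call a weight $\lambda$ of level $k$ \emph{$\g$-integral} if $\pair\lambda{\alpha_i^\vee}\in\Z$ for $1\le i\le l$. For all such weights, the real roots $\beta$ with $\pair\lambda{\beta^\vee}\in\Z$ form the same root system, whose simple roots are $\beta_0,\alpha_1,\dots,\alpha_l$ \cite{KW08}. We call its elements \emph{integral roots}. If $\nu$ is an integral weight of $\g$, then
\begin{equation}\label{eq:label}
\pair{k\Lambda_0+\nu+\rho}{\beta_0^\vee}=p-h_*+1-\pair\nu{\vartheta^\vee}.
\end{equation}

View the real roots as affine functions on the real Cartan subalgebra of $\g$. Let $A_0$ be the fundamental alcove, and let $\mathcal C\supset A_0$ be the open simplex on which $\beta_0,\alpha_1,\dots,\alpha_l$ are positive. No integral root vanishes at a point of $\mathcal C$.

\begin{lemma}\label{lem:transport}
Let $w\in\widehat W$ satisfy $w^{-1}A_0\subset\mathcal C$, and let $\lambda,\mu$ be $\g$-integral. Then $\lambda\in\mathcal P$ if and only if $w\cdot\lambda\in\mathcal P$. Likewise, $(\lambda,\mu)$ is a link if and only if $(w\cdot\lambda,w\cdot\mu)$ is.
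\end{lemma}
\begin{proof}
Take a reduced expression $w^{-1}=s_{i_1}\cdots s_{i_m}$. The hyperplanes of the roots $s_{i_1}\cdots s_{i_{j-1}}\alpha_{i_j}$ separate $A_0$ from $w^{-1}A_0$. They therefore meet the convex set $\mathcal C$, so these roots are not integral. Thus Lemma~\ref{lem:reflect}(ii) applies at each step from $\lambda$ to $w\cdot\lambda$, and at each step back.
\end{proof}

\begin{proposition}\label{prop:negative}
If a $\g$-integral weight $\lambda\in\mathcal P$ satisfies $\pair{\lambda+\rho}{\beta_0^\vee}<0$, then there is a link of positive degree.
\end{proposition}
\begin{proof}
Choose an alcove $w^{-1}A_0\subset\mathcal C$ with a facet in the hyperplane $\beta_0=0$. Then $w\beta_0$ is a simple root $\alpha_i$. By Lemmas~\ref{lem:transport} and~\ref{lem:reflect}(i), the pair $(s_iw\cdot\lambda,w\cdot\lambda)$ is a link. By Lemma~\ref{lem:transport} again, so is $(s_{\beta_0}\cdot\lambda,\lambda)$. The difference of these two weights is a positive multiple of $\beta_0$, so the degree is positive.
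\end{proof}

\section{Non-admissible levels}\label{sec:nonadm}

\begin{theorem}\label{thm:nonadm}
If $k\in\C$ is not admissible, then there is a link of positive degree. In particular, $L_k(\g)$ has an obstruction.
\end{theorem}

The critical level is included. The proof occupies this section.

\subsection{Reduction to one numerator}
By Gorelik and Kac \cite{GK07}, $V^k(\g)$ is simple unless $r^\vee(k+h^\vee)$ is a nonnegative rational number that is not of the form $1/m$ with $m\in\Z_{>0}$. In particular, it is simple if $k\notin\Q$, and if $\g=\mathfrak{sl}_2$ and $p=1$. In these cases, every Verma module of level $k$ is an $L_k$-module. Choose $\lambda$ of level $k$ with $\pair\lambda{\alpha_0^\vee}=0$. Then $(\lambda,\lambda-\alpha_0)$ is a link of degree one.

If $k$ is rational and $p\le h_*-2$, then by \eqref{eq:label} we can apply Proposition~\ref{prop:negative} to $k\Lambda_0$. So from now on we assume
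\[
p=h_*-1\qquad\text{and}\qquad\g\ne\mathfrak{sl}_2.
\]
Note that $p>0$ and $k\ne0$. The vacuum weight now lies on the wall of $\beta_0$, and we have to find other $L_k$-modules.

\subsection{An ordinary module other than the vacuum}
For a finite-dimensional simple $\g$-module $F$ of highest weight $\eta$, put $c(F)=\frac12(\eta|\eta+2\bar\rho)$, where $\bar\rho$ is the Weyl vector of $\g$. For example, $c(\g)=h^\vee$.

\begin{lemma}\label{lem:casimir}
Let $E$ be a finite-dimensional simple $\g$-module of highest weight $\nu$. If $k\Lambda_0+\nu\notin\mathcal P$, then $c(F)=dp/q$ for some simple constituent $F$ of $\End E$ and some integer $d\ge2$.
\end{lemma}
\begin{proof}
For $a\in V^k(\g)$, let $o(a)\in\End E$ be the action of $J_0(a)$ on the degree-zero part $E$ of $L(k\Lambda_0+\nu)$. The map $o$ is $\g$-equivariant. The formula for normally ordered products gives
\[
o(x(-m)a)=(-1)^{m-1}o(a)\,x\qquad(x\in\g,\ m\ge1).
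\]
By Zhu's correspondence \cite{FZ92}, the hypothesis means that $o(I)\ne0$. Let $d$ be minimal with $o(I_d)\ne0$. Then $d\ge2$, because $k\ne0$ implies $I_1=0$.

For $a\in I_d$, the minimality of $d$ and the displayed formula give $o(Pa)=0$. Since $da=\frac12Ca+Pa$, the operator $\frac12C$ acts on $o(I_d)\subset\End E$ by the scalar $d$. Here $\kappa'=(k+h^\vee)(\cdot|\cdot)$, so $\frac12C$ acts on a simple constituent $F$ by $c(F)/(k+h^\vee)$.
\end{proof}

We take for $E$ a nontrivial module of smallest dimension. The table lists $c(F)$ for the nontrivial constituents $F$ of $\End E$, followed by the possible values of $p$.
\[
\begin{array}{l|c|c|c|c}
\g&\dim E&c(F)&p=h^\vee-1&p=h-1\\\hline
\mathfrak{sl}_n\ (n\ge3)&n&n&n-1&\\
\mathfrak{so}_N\ (N\ge7)&N&N-2,\ N&N-3&N-2\ (N\text{ odd})\\
\mathfrak{sp}_{2n}\ (n\ge2)&2n&n,\ n+1&n&2n-1\\
G_2&7&2,\ 4,\ 14/3&3&5\\
F_4&26&6,\ 9,\ 12,\ 13&8&11\\
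E_6&27&12,\ 18&11&\\
E_7&56&18,\ 28,\ 30&17&\\
E_8&248&30,\ 48,\ 60,\ 62&29&
\end{array}
\]
For $\mathfrak{sl}_n$, the constituent is the adjoint module. In the next two rows, the constituents are the nontrivial parts of $\Lambda^2E$ and $S^2E$. In the five exceptional rows, their dimensions are, in order,
\begin{gather*}
(7,14,27),\qquad(26,52,273,324),\qquad(78,650),\\
(133,1539,1463),\qquad(248,3875,30380,27000).
\end{gather*}

Since $\gcd(p,q)=1$, the equation $c(F)=dp/q$ forces $p$ to divide the numerator of $c(F)$. For $\mathfrak{sp}_{2n}$ with $p=n$, it also forces $d=q$. Hence a solution with $d\ge2$ can exist only in the following two families, where we identify $\mathfrak{sp}_4$ with $\mathfrak{so}_5$ when $q$ is even:
\begin{itemize}
\item[(C)] $\g=\mathfrak{sp}_{2n}$ with $n\ge2$, $p=n$, and $q\ge3$ odd;
\item[(B)] $\g=\mathfrak{so}_{2n+1}$ with $n\ge2$, $p=2n-1$, and $q$ even.
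\end{itemize}
Outside these families, Lemma~\ref{lem:casimir} shows that $k\Lambda_0+\nu\in\mathcal P$. The pairing \eqref{eq:label} equals $-\pair\nu{\vartheta^\vee}<0$, so Proposition~\ref{prop:negative} gives the required link.

\subsection{The two remaining families}
Here we use a computation in rank two.

\begin{lemma}\label{lem:B2}
Let $\alpha_i,\alpha_j$ be simple roots spanning a root system of type $B_2$. Suppose that $\lambda\in\mathcal P$ satisfies $\pair\lambda{\alpha_i^\vee}=-1$ and $\pair\lambda{\alpha_j^\vee}=0$. Then $\lambda-\alpha_j\in\mathcal P$.
\end{lemma}
\begin{proof}
Write $e=e_i$, $f=f_i$ and $L=L(\lambda)$, with highest weight vector $v$. Then $f_jv=0$, so $\lambda-\alpha_j$ is not a weight of $L$. The $f$-torsion of $L$ is a submodule not containing $v$, so $L\subset L_f$. Put $a=-\pair{\alpha_j}{\alpha_i^\vee}\in\{1,2\}$ and $u_1=f_jfv$. Then $eu_1=-f_jv=0$.

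If $a=1$, then $\pair{\alpha_i}{\alpha_j^\vee}=-2$. Set $u=u_1$. We have $eu=0$ and $e_ju=2fv$.

If $a=2$, then $\pair{\alpha_i}{\alpha_j^\vee}=-1$. Set $u=f_jf^2v-4fu_1$. From $ef^2v=-4fv$ and $efu_1=-u_1$, we get $eu=0$. Moreover, $e_ju=2f^2v-4f^2v=-2f^2v$.

In both cases $u\ne0$, and its weight $\mu=\lambda-\alpha_j-a\alpha_i$ satisfies $\pair{\mu+\rho}{\alpha_i^\vee}=-a$. Consider $u'=f^{-a}u\in L_f$. It has weight $\lambda-\alpha_j$, so $u'\notin L$. By \eqref{eq:ef}, we have $eu'=0$. Also $e_ju'=\pm2v\in L$, and the remaining generators $e_s$ kill $u'$. Thus $u'$ is a singular vector of the $L_k$-module $L_f/L$, which therefore has $L(\lambda-\alpha_j)$ as a subquotient.
\end{proof}

In the usual coordinates, $\alpha_1=\epsilon_1-\epsilon_2$. We have $\beta_0=-2\epsilon_1+q\delta$ in family (C), and $\beta_0=-\epsilon_1+\frac q2\delta$ in family (B). In both cases, $\beta_0$ and $\alpha_1$ are the simple roots of a system of type $B_2$. The finite parts of its eight roots exhaust the roots of $\g$ in the plane spanned by $\epsilon_1$ and $\epsilon_2$.

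Consequently, no other real root vanishes at a generic point of the face $\beta_0=\alpha_1=0$ of $\mathcal C$. Near such a point, $\mathcal C$ coincides with a single alcove $w^{-1}A_0$. Then $w\beta_0=\alpha_i$ and $w\alpha_1=\alpha_j$ are both simple roots.

The weight $k\Lambda_0+\rho$ pairs to $0$ with $\beta_0^\vee$ and to $1$ with $\alpha_1^\vee$. So Lemma~\ref{lem:B2} applies to $w\cdot k\Lambda_0$, which lies in $\mathcal P$ by Lemma~\ref{lem:transport}. Transporting back, we find $k\Lambda_0-\alpha_1\in\mathcal P$. By Lemma~\ref{lem:reflect}(i),
\[
(k\Lambda_0,\ k\Lambda_0-\alpha_1)
\]
is a link. It has degree zero, and it remains to move it.

In family (C), we have $\pair{k\Lambda_0+\rho}{\alpha_0^\vee}=k+1\notin\Z$. Lemma~\ref{lem:reflect}(ii) gives a link whose weights differ by $s_0\alpha_1=\alpha_0+\alpha_1$. It has degree one.

In family (B), let $\sigma$ be the diagram automorphism of $\hg$ exchanging $\alpha_0$ and $\alpha_1$. It is the composite of an automorphism of $\g$ and the spectral flow by the first fundamental coweight. Twisting by the former preserves $L_k$-modules, since it preserves $I$. Twisting by the latter does so by \cite{Li97}. The $\sigma$-twist of our link is thus a link whose weights differ by $\alpha_0$. It has degree one.

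This completes the proof of Theorem~\ref{thm:nonadm}.\qed

\section{The classification}

We use the following result.

\begin{theorem}[Alekseev--Liu {\cite[Theorem B]{AL26}}]\label{thm:AL}
If $\g$ is simple and $k$ is admissible, then $L_k(\g)$ satisfies SIC.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Theorem~\ref{thm:AL}, Lemma~\ref{lem:obstruction} and Theorem~\ref{thm:nonadm} give (i)$\Rightarrow$(ii), (ii)$\Rightarrow$(iv) and (iv)$\Rightarrow$(i), respectively. The equivalence of (ii) and (iii) is \cite[Theorem 5.0.3]{DGK25}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The listed algebras satisfy SIC by Theorem~\ref{thm:AL}, Proposition~\ref{prop:nilp} and Lemma~\ref{lem:tensor}(ii).

Conversely, suppose that $\V$ satisfies SIC and is generated by $\g=\V_1$. By Lemma~\ref{lem:obstruction}, it is the simple graded quotient of $V^\kappa(\g)$, and $\kappa$ is nondegenerate, as in the proof of Theorem~\ref{thm:C}.

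A simple ideal of $\g$ has its centralizer as a complement. The two are orthogonal, because the ideal is perfect. By induction, we get an orthogonal decomposition into ideals
\[
\g=\g_1\oplus\dots\oplus\g_r\oplus\n,
\]
where the $\g_i$ are simple and $\n$ has no simple ideal. Then $V^\kappa(\g)$ is the tensor product of the current algebras of the summands, and its simple graded quotient is the tensor product of theirs. By Proposition~\ref{prop:simple},
\[
\V\cong L_{k_1}(\g_1)\otimes\dots\otimes L_{k_r}(\g_r)\otimes V^\kappa(\n).
\]
By Lemmas~\ref{lem:obstruction} and~\ref{lem:tensor}(i), no factor has an obstruction. Hence every $k_i$ is admissible by Theorem~\ref{thm:nonadm}, and $\n$ is nilpotent by Proposition~\ref{prop:nonnilp}.
\end{proof}

\part{Applications and examples}\label{part4}

\section{Orbifolds, free fields and parafermions}

\subsection{A missing current is an obstruction}

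\begin{proof}[Proof of Theorem~\ref{thm:D}\textup{(i)}]
Put
\[
D(z)=\Res_u\log(1+u/z)\,Y(x,u)=\sum_{n\ge1}\frac{(-1)^{n-1}}n\,x_{(n)}z^{-n}.
\]
For $a\in\V$ we have $x_{(0)}a=0$, so the commutator formula gives
\begin{equation}\label{eq:D}
[D(z),Y(a,z_0)]=Y(D(z+z_0)a,z_0).
\end{equation}
Let $a\in\V$ act on $\V\oplus\varepsilon\widetilde\V\subset\widetilde\V[\varepsilon]/(\varepsilon^2)$ by the field $Y(a+\varepsilon D(z)a,z)$. These fields are mutually local, and \eqref{eq:D} gives their associativity, as in \cite{Li97}. They respect the weight grading. So we obtain a graded $\V$-module, with submodules $\varepsilon\V\subset\varepsilon\widetilde\V$.

Divide by $\varepsilon\V$, and let $M$ be the submodule of the quotient generated by $\vac$. Put $N=M\cap\varepsilon(\widetilde\V/\V)$. Then $N_0=0$. By skew-symmetry, $x_{(1)}\omega=x$ and $x_{(2)}\omega\in\C\vac$. Hence $L(-1)$ sends $\vac\in M$ to the class of $\varepsilon x$, which therefore lies in $N_1$. Lemma~\ref{lem:obstruction} gives $N_1=0$, that is, $x\in\V$.
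\end{proof}

\begin{corollary}
The following VOAs have no strong identity of degree one:
\begin{enumerate}
\item every proper conformal subalgebra of a Heisenberg VOA, for any choice of conformal vector; this includes its nontrivial orbifolds and the singlet algebras;
\item the subalgebra of a VOA $\widetilde\V$ killed by the zero modes of a non-abelian Lie subalgebra $\mathfrak k\subset\widetilde\V_1$.
\end{enumerate}
\end{corollary}
\begin{proof}
The preceding proof uses only the strong identity of degree one. In (i), all currents have vanishing zero mode, and some current is missing from the subalgebra. In (ii), take a non-central $x\in\mathfrak k$.
\end{proof}

\subsection{Parafermion algebras}
The parafermion algebra $K=K(\g,k)$ is the commutant in $L_k(\g)$ of the Heisenberg algebra generated by a Cartan subalgebra $\h$. Its conformal vector $\omega_K$ is the difference of the two Sugawara vectors. Since $k\ne0$, we have $K_1=0$.

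\begin{proof}[Proof of Theorem~\ref{thm:D}\textup{(ii)}]
If $k$ is a positive integer, then $K$ is rational \cite{DR17}, and so it satisfies SIC \cite[Remark 3.4.6]{DGK25}.

Otherwise, $f=f_0=e_\theta(-1)$ acts injectively on $L_k$. A vector of $L_k$ of $\h$-weight $j\theta$, with $j\ge0$, has conformal weight at least $j$. Equality holds only for multiples of $f^j\vac$. Hence the part of $(L_k)_f$ of $\h$-weight zero vanishes in negative degrees and equals $\C\vac$ in degree zero.

The modes of $K$ preserve $\h$-weights. So the vector $f^y\vac$ is killed by all modes of $K$ of negative degree, and it is an eigenvector for those of degree zero. By Lemma~\ref{lem:loc}, the eigenvalues are polynomial in $y$. We obtain a homomorphism $\chi\colon\A(K)\to\C[y]$, which specializes to the vacuum character at $y=0$. Evaluating at $y\in\N$ shows that
\[
\chi([\omega_K])=y-y^2/k\ne0.
\]

Suppose that $K$ satisfies SIC. By \eqref{eq:SI} and the dual basis lemma, $\fL_1$ is a finitely generated projective right $\A(K)$-module. So $\fL_1\otimes_{\A(K)}\C[y]$ is free over $\C[y]$. Its fiber at $y=0$ is $K_1=0$ by Lemma~\ref{lem:obstruction}, so it is zero. Therefore $\chi$ vanishes on $\fR_{-1}\star\fL_1$. But $[L(1)]\star[L(-1)]=2[\omega_K]$, a contradiction.
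\end{proof}

In particular, at a non-integral admissible level, both $L_k(\g)$ and its Heisenberg subalgebra satisfy SIC, while the commutant does not.

\section{Perspectives}\label{sec:persp}

\subsection{Generators of higher weight}
Our arguments do not decide SIC for a general VOA that has both relations and generators of weight greater than one. Simple $W$-algebras at non-admissible levels are the first case to consider. Part~\ref{part3} depends on the Chevalley generators of $\hg$, and we have no substitute for them there.

\subsection{Smoothing and finiteness}
In Theorem~\ref{thm:A}, the nilpotent factor is the only one whose simple modules have infinitely many conformal weights. This suggests a question. Let $\V$ be strongly finitely generated and self-contragredient, with $\V_1$ semisimple. If $\V$ satisfies SIC, must its simple admissible modules have only finitely many conformal weights? A positive answer would show that smoothing is itself a finiteness condition.

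\end{document}
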